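\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The sharp dimension bound for two-sided points]
{The sharp dimension bound for two-sided boundary points of Sobolev-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35. Secondary 28A78, 26D10.}

\begin{abstract}
We show that the two-sided boundary points of an $L^{1,p}$-extension domain in $\R^n$, $1<p<n$, form a set of packing dimension at most $n-p-c(n)(p-1)/\|E\|$, where $E$ is the extension operator. Examples show that the dependence on both $\|E\|$ and $p$ is optimal, already for the Hausdorff dimension.
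\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which the boundary of a Sobolev-extension domain can touch itself. For a domain $\Omega\subset\R^n$, $n\ge2$, let $L^{1,p}(\Omega)$ consist of the functions $u\in L^1_{\rm loc}(\Omega)$ with $\nabla u\in L^p(\Omega)$, seminormed by $\|\nabla u\|_{L^p(\Omega)}$. An \emph{extension operator} is a map $E\colon L^{1,p}(\Omega)\to L^{1,p}(\R^n)$, not necessarily linear, such that $Eu|_\Omega=u$ and $\|\nabla Eu\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}$ for all $u$. The least such $C$ is written $\|E\|$, and it is at least one. If $E$ exists, $\Omega$ is an \emph{$L^{1,p}$-extension domain}. We use the same terminology for $W^{1,p}(\Omega)$ with the norm $\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}$.

The points of self-contact were defined in \cite{T,GRT} as follows.

\begin{definition}[Two-sided points]
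A point $x\in\partial\Omega$ is \emph{two-sided} if, for all sufficiently small $r>0$, one can choose two different components $\Omega^1_r,\Omega^2_r$ of $\Omega\cap B(x,r)$ in such a way that $\Omega^i_s\subset\Omega^i_r$ whenever $s<r$. The set of these points is denoted by $\T_\Omega$.
\end{definition}

When $p\ge n$, extension domains are quasiconvex \cite{K} and have no two-sided points. For $1<p<2$, Takanen \cite{T} estimated the Hausdorff dimension of $\T_\Omega$ for bounded simply connected planar extension domains. His estimate is expressed through the constant of a curve condition, and has the right order in that constant.

General domains were treated by Garc\'ia-Bravo, Rajala and Takanen \cite{GRT}. They proved that $\mathcal H^{n-1}(\T_\Omega)=0$ if $p=1$, and that
\begin{equation}\label{eq:old}
\dim_{\mathcal H}(\T_\Omega)\le n-p-\frac{C(n,p)}{\|E\|^n\log\|E\|}
\end{equation}
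if $1<p<n$. For $n-1<p<n$ they lowered the power $n$ to $2p-p^2/n$. They also built domains with $\dim_{\mathcal H}(\T_\Omega)\ge n-p-C(n,p)/\|E\|$, and left the true order between these two bounds undetermined.

We prove that the true order is $1/\|E\|$ for every $n$ and every $1<p<n$. We also find the dependence on $p$, and replace the Hausdorff measure and dimension by the larger packing measure $\mathcal P^s$ and packing dimension $\dim_{\mathcal P}$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le p<n$, and let $\Omega\subset\R^n$ be an $L^{1,p}$- or a $W^{1,p}$-extension domain with extension operator $E$.
\begin{enumerate}
\item If $p=1$, then $\mathcal P^{n-1}(\T_\Omega)=0$.
\item If $p>1$, then
\[
\dim_{\mathcal H}(\T_\Omega)\le\dim_{\mathcal P}(\T_\Omega)\le n-p-c(n)\frac{p-1}{\|E\|},
\]
where $c(n)>0$ depends only on $n$. A negative right-hand side means that $\T_\Omega=\emptyset$.
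\end{enumerate}
\end{theorem}

The power of $\|E\|$ is optimal by the examples of \cite{GRT}. To see that the factor $p-1$ is optimal too, we use a variant of the same domains with a different extension operator, whose norm can be estimated uniformly in $p$.

\begin{theorem}\label{thm:example}
Let $1<p<n$ and $0\le s<n-p$. There is a bounded domain $\Omega\subset\R^n$ with $\T_\Omega\ne\emptyset$ and $\dim_{\mathcal H}(\T_\Omega)=\dim_{\mathcal P}(\T_\Omega)=s$ which has a linear $L^{1,p}$-extension operator satisfying
\[
\|E\|\le C(n)\Big(1+\frac{p-1}{n-p-s}\Big)=C(n)\,\frac{n-1-s}{n-p-s}.
\]
\end{theorem}

Since $\|E\|\ge1$, the two theorems solve the extremal problem up to dimensional constants, which we have not tried to optimize.

\begin{corollary}
Let $1<p<n$ and $0\le s<n-p$. The infimum of $\|E\|$ over all $L^{1,p}$-extension operators of domains $\Omega\subset\R^n$ with $\T_\Omega\ne\emptyset$ and $\dim_{\mathcal H}(\T_\Omega)=s$ is comparable to
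\[
\frac{n-1-s}{n-p-s},
\]
with constants depending only on $n$. The same is true for the packing dimension.
\end{corollary}

Let us describe where the improvement over \eqref{eq:old} comes from. In \cite{GRT} one extends a single cut-off function living on one side of the domain. The energy of the extension is bounded from below through the measure density of the two sides, and this costs a power of $\|E\|$. Our test function is a sum of many bumps, and each bump is put on the side that is thinner at its own location and scale. The volume of the thinner side then controls the energy of the test function from above and that of its extension from below, so the density does not affect the exponent. Moreover, $L$ generations of bumps produce a jump of size $L$ between the sides. With $L$ of order $\|E\|/(p-1)$ this makes up for the norm of the operator.

Several ingredients are borrowed. The reduction to two fixed sides, the measure density of each side (which follows \cite{HKT}) and the first covering estimate, Lemma \ref{lma:rough}, are essentially from \cite{GRT}. Summing Poincar\'e inequalities by means of the maximal function was used for extension domains in \cite{GRT2}. Our key estimate is a discrete Hardy-type inequality, and it is known from Koskela and Zhong \cite{KZ} that Hardy inequalities keep dimensions away from $n-p$; see also \cite{L}. The iteration combines Calder\'on--Zygmund stopping cubes with Widman's hole-filling argument \cite{W}.

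Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:examples} we prove Theorem \ref{thm:example} and show that there is no analogous bound for the upper Minkowski dimension of $\T_\Omega$.

\section{Proof of the dimension estimate}\label{sec:proof}

Throughout the paper, $C$ is a constant depending \emph{only on $n$}. As $p<n$, a factor $C^p$ is bounded by another such constant. The letter $A$ stands for constants that may depend on $n$, $p$ and $\|E\|$. Both may change from line to line. We write $|F|$ for the Lebesgue measure of $F$, and $p^*=np/(n-p)$.

Dyadic cubes are half-open, $\ell(Q)$ is the side length of $Q$, and $kQ$, $k=2,3$, is the closed concentric cube of side length $k\ell(Q)$. If $Q\subsetneq P$ are dyadic, then $3Q\subset 2P$. Almost every point lies in $3Q$ for exactly $3^n$ dyadic cubes $Q$ of a given size.

We need two facts about packing, see \cite[Chapter 5]{M}. A countable union of bounded sets of upper Minkowski dimension at most $s$ has packing dimension at most $s$. Also, $\mathcal P^s(F)=0$ if the supremum of $\sum_j t_j^s$, taken over disjoint closed balls centred in $F$ with radii $t_j\le r$, tends to zero with $r$.

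In this section $\Omega$ and $E$ are as in Theorem \ref{thm:main}, and $\Lambda=2\|E\|$. The first lemma lets us treat the homogeneous and non-homogeneous cases together.

\begin{lemma}\label{lma:local}
There is $\rho>0$ such that every $u\in W^{1,p}(\Omega)$ vanishing outside a ball of radius $\rho$ satisfies
\[
\|\nabla Eu\|_{L^p(\R^n)}\le\Lambda\|\nabla u\|_{L^p(\Omega)}
\qquad\text{and}\qquad
\|u\|_{L^{p^*}(\Omega)}\le A\|\nabla u\|_{L^p(\Omega)}.
\]
\end{lemma}

\begin{proof}
Call the ball $B$, and take $\rho$ so small that $2|B|\le|\Omega|$. By the Sobolev inequality there is $b\in\R$ with $\|Eu-b\|_{p^*}\le S\|\nabla Eu\|_p$, where $S=S(n,p)$. Since $Eu=0$ on $\Omega\setminus B$, we have $|b|\,|B|^{1/p^*}\le\|Eu-b\|_{p^*}$. Hence
\[
\|u\|_{L^{p^*}(\Omega)}\le2S\|\nabla Eu\|_p ,
\]
and it suffices to prove the first inequality. It is clear in the homogeneous case. In the non-homogeneous case, H\"older's inequality gives
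\[
\|\nabla Eu\|_p\le\|E\|\big(\|\nabla u\|_{L^p(\Omega)}+2S|B|^{1/n}\|\nabla Eu\|_p\big),
\]
and we decrease $\rho$ until $2S\|E\|\,|B|^{1/n}\le1/2$.
\end{proof}

Until the proof of Theorem \ref{thm:main}, fix an open ball $B_0$ of radius at most $\rho$ and disjoint open sets $U_1,U_2$ with
\begin{equation}\label{eq:split}
\Omega\cap B_0=U_1\cup U_2,\qquad\text{and put}\qquad G=\overline{U_1}\cap\overline{U_2}.
\end{equation}
If $f$ is Lipschitz and compactly supported in $B_0$, then $f\chi_{U_i}$ is locally Lipschitz in $\Omega$ with gradient $\chi_{U_i}\nabla f$. Thus Lemma \ref{lma:local} applies to sums of such functions.

The next statement is a form of \cite[Proposition 2.2]{GRT}. We recall the short argument, which goes back to \cite{HKT}.

\begin{proposition}[Measure density condition]\label{prop:md}
There is $\delta=\delta(n,p,\|E\|)>0$ such that $|U_i\cap B(x,r)|\ge\delta r^n$ whenever $x\in\overline{U_i}$ and $\overline B(x,r)\subset B_0$.
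\end{proposition}

\begin{proof}
The function $V(t)=|U_i\cap B(x,t)|$ is continuous, and positive for $t>0$. So there are radii $r=r_0>r_1>\dots$ tending to zero with $V(r_j)=2^{-j}V(r)$. Let $f$ be $1$ on $B(x,r_{j+1})$, $0$ outside $B(x,r_j)$, and radially affine in between. Lemma \ref{lma:local} for $f\chi_{U_i}$ gives
\[
V(r_{j+1})^{1/p^*}\le A(r_j-r_{j+1})^{-1}V(r_j)^{1/p}.
\]
Thus $r_j-r_{j+1}\le A2^{-j/n}V(r)^{1/n}$, and we sum over $j$.
\end{proof}

A dyadic cube $Q$ is \emph{admissible} if $3Q\subset B_0$. Its dyadic subcubes are then admissible as well. To an admissible cube we attach the weight
\[
w(Q)=\ell(Q)^{-p}\min\big\{|U_1\cap3Q|,\,|U_2\cap3Q|\big\}.
\]
By Proposition \ref{prop:md},
\begin{equation}\label{eq:weight}
\delta\,\ell(Q)^{n-p}\le w(Q)\le3^n\ell(Q)^{n-p}\qquad\text{if }Q\cap G\ne\emptyset.
\end{equation}
We say that a function $u$ on $\Omega$ \emph{jumps by $\tau>0$ in $Q$} if
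\[
u(x)-u(y)\ge\tau\qquad\text{for all }x\in U_1\cap3Q\text{ and }y\in U_2\cap3Q.
\]
A family $\cS$ of dyadic cubes is \emph{sparse} if there are pairwise disjoint measurable sets $D_Q\subset Q$, $Q\in\cS$, with $|D_Q|\ge|Q|/2$.

\begin{lemma}\label{lma:jump}
Let $v\in L^{1,p}(\R^n)$ agree with $u$ almost everywhere in $\Omega$. If $u$ jumps by $\tau$ in an admissible cube $Q$, then
\begin{equation}\label{eq:onecube}
\tau^pw(Q)\le C\int_{3Q}|\nabla v|^p.
\end{equation}
If $p>1$ and $u$ jumps by $\tau$ in every cube of a sparse family $\cS$ of admissible cubes, then
\begin{equation}\label{eq:sparse}
\tau^p\sum_{Q\in\cS}w(Q)\le\frac{C}{p-1}\int_{\R^n}|\nabla v|^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be the mean of $v$ over $3Q$. Then $|u-b|\ge\tau/2$ on all of $U_1\cap3Q$ or on all of $U_2\cap3Q$. Put $q=\max\{1,np/(n+p)\}$, so that $q\le p\le q^*$. The Sobolev--Poincar\'e inequality on a cube gives
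\begin{equation}\label{eq:SP}
\Big(\frac\tau2\Big)^pw(Q)\le\ell(Q)^{-p}\int_{3Q}|v-b|^p
\le C|Q|\Big(\frac1{|3Q|}\int_{3Q}|\nabla v|^q\Big)^{p/q}.
\end{equation}
The constant depends only on $n$ because $1\le q\le n/2$. Now \eqref{eq:onecube} follows from H\"older's inequality.

Let $p>1$ and $\sigma=p/q=\min\{p,1+p/n\}$. Then $1+(p-1)/n\le\sigma<2$. For $1<\sigma\le2$ the Hardy--Littlewood maximal operator satisfies $\int(Mg)^\sigma\le C(\sigma-1)^{-1}\int|g|^\sigma$, see \cite[Chapter I, \S1]{S}. The right-hand side of \eqref{eq:SP} is at most $C\int_{D_Q}(M|\nabla v|^q)^\sigma$. Summing over $\cS$ gives \eqref{eq:sparse}.
\end{proof}

For an admissible cube $P$, fix a $2/\ell(P)$-Lipschitz function $\psi_P\colon\R^n\to[0,1]$ that is $1$ on $2P$ and $0$ outside $3P$. The function $u_P=\psi_P\chi_{U_1}$ jumps by $1$ in every dyadic cube $Q\subsetneq P$, and
\begin{equation}\label{eq:uP}
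\int_{\R^n}|\nabla Eu_P|^p\le A\,\ell(P)^{n-p}.
\end{equation}
For a dyadic number $r\le\ell(P)$, let $N_r(P)$ be the number of dyadic subcubes of $P$ that have side length $r$ and meet $G$.

\begin{lemma}\label{lma:rough}
For every admissible $P$ we have $N_r(P)\le A(\ell(P)/r)^{n-p}$.
\end{lemma}

\begin{proof}
We may assume that $r<\ell(P)$. Sum \eqref{eq:onecube}, with $v=Eu_P$, over the cubes being counted. By \eqref{eq:weight}, \eqref{eq:uP} and the bounded overlap, $\delta N_r(P)r^{n-p}\le A\ell(P)^{n-p}$.
\end{proof}

We come to the key estimate. It matters that $\delta$ does not appear in it.

\begin{proposition}\label{prop:key}
Let $p>1$. There is an integer $L=L(n,p,\Lambda)$ with $1\le L\le C\Lambda/(p-1)$ and the following property. Let $\cF$ be a finite family of admissible cubes, and let $\cS$ be a sparse family of dyadic cubes, each strictly contained in at least $L$ different cubes of $\cF$. Then
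\[
\sum_{Q\in\cS}w(Q)\le\sum_{P\in\cF}w(P).
\]
\end{proposition}

\begin{proof}
Split $\cF$ into disjoint families $\cF_1$ and $\cF_2$ so that $w(P)=\ell(P)^{-p}|U_i\cap3P|$ for $P\in\cF_i$. Define
\[
f_i=\sum_{P\in\cF_i}\psi_P,\qquad u=f_1\chi_{U_1}-f_2\chi_{U_2}.
\]

We first bound the energy of $u$. At almost every point $x$, at most $3^n$ cubes of each size contribute to $\nabla f_i(x)$. Summing a geometric series, we get $|\nabla f_i(x)|\le4\cdot3^n/\ell(P)$, where $P$ is a smallest cube of $\cF_i$ with $x\in3P$. If there is no such cube, then $\nabla f_i(x)=0$. Therefore $|\nabla f_i|^p\le C\sum_{P\in\cF_i}\ell(P)^{-p}\chi_{3P}$ almost everywhere. Integrating over $U_i$ and adding the two cases, we obtain
\begin{equation}\label{eq:energy}
\int_\Omega|\nabla u|^p\le C\sum_{P\in\cF}w(P).
\end{equation}

Next we bound the jump of $u$ in a cube $Q\in\cS$. Let $g_i\le f_i$ be the sum of those $\psi_P$ with $P\in\cF_i$ and $\ell(P)>\ell(Q)$. The same geometric series gives $|\nabla g_i|\le2\cdot3^n/\ell(Q)$, so the oscillation of $g_i$ on $3Q$ is at most $C_0=6\sqrt n\,3^n$. If $P\supsetneq Q$, then $\psi_P=1$ on $3Q$. Hence $g_1+g_2\ge L$ on $3Q$. For $x\in U_1\cap3Q$ and $y\in U_2\cap3Q$ it follows that
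\[
u(x)-u(y)=f_1(x)+f_2(y)\ge g_1(x)+g_2(x)-C_0\ge L-C_0.
\]

Thus, if $L\ge2C_0$, the function $u$ jumps by $L/2$ in every cube of $\cS$. By \eqref{eq:sparse}, Lemma \ref{lma:local} and \eqref{eq:energy},
\[
\Big(\frac L2\Big)^p\sum_{Q\in\cS}w(Q)\le\frac{C_1\Lambda^p}{p-1}\sum_{P\in\cF}w(P)
\]
for some $C_1=C_1(n)\ge C_0$. Take $L=\lceil2nC_1\Lambda/(p-1)\rceil$. Then $L\ge2C_0$, and $(L/2)^p\ge C_1\Lambda^p/(p-1)$ because $(p-1)^{p-1}\le n^p$.
\end{proof}

The family of all dyadic cubes meeting $G$ need not be sparse. For this reason we iterate Proposition \ref{prop:key} along stopping cubes. The outcome is a covering estimate of Assouad type.

\begin{proposition}\label{prop:cover}
Let $p>1$, let $L$ be as in Proposition \ref{prop:key}, and put $\varepsilon=\frac{p}{(n+1)L}$. For every admissible cube $Q_0$ and every dyadic $r\le\ell(Q_0)$,
\[
N_r(Q_0)\le A\Big(\frac{\ell(Q_0)}r\Big)^{n-p-\varepsilon}.
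\]
\end{proposition}

\begin{proof}
Let $F$ be the union of the cubes counted by $N_r(Q_0)$. We may assume that $F\ne\emptyset$. Put $\theta=|F|/|Q_0|$ and $a=2^{n+1}$, and let $J\ge0$ be the largest integer with $a^J\theta\le1$. By Lemma \ref{lma:rough}, $a^{-J-1}<\theta\le A(r/\ell(Q_0))^p$. Consequently,
\begin{equation}\label{eq:J}
2^{-J/L}\le A\big(r/\ell(Q_0)\big)^{\varepsilon}.
\end{equation}

For $0\le j\le J$ let $\cS_j$ consist of the maximal dyadic cubes $Q\subset Q_0$ with $|F\cap Q|\ge a^j\theta|Q|$. In particular $\cS_0=\{Q_0\}$. Set $\cS_{J+1}=\emptyset$. The cubes that make up $F$ satisfy the defining inequality for all $j\le J$. Hence $\cS_j$ covers $F$, and each cube of $\cS_j$ contains one of those cubes. So it meets $G$ and has side length at least $r$. Moreover,
\begin{equation}\label{eq:CZ}
a^j\theta|Q|\le|F\cap Q|\le2^na^j\theta|Q|=\tfrac12a^{j+1}\theta|Q|\qquad\text{for }Q\in\cS_j.
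\end{equation}
This is trivial for $j=0$, and follows from maximality for $j\ge1$.

By \eqref{eq:CZ}, no cube belongs to two of the families $\cS_j$. Each cube of $\cS_{j+1}$ is therefore strictly contained in a cube of $\cS_j$. Those contained in a given $Q\in\cS_j$ have total measure at most $|F\cap Q|/(a^{j+1}\theta)\le|Q|/2$. Removing them from $Q$ leaves a set $D_Q$, and these sets show that $\cS_0\cup\dots\cup\cS_J$ is sparse.

Consider the tails
\[
T_j=\sum_{k=j}^J\sum_{Q\in\cS_k}w(Q).
\]
We apply \eqref{eq:sparse} to $u_{Q_0}$ and $\cS_1\cup\dots\cup\cS_J$. Together with \eqref{eq:weight} and \eqref{eq:uP}, this gives $T_0\le A\ell(Q_0)^{n-p}$. If $j+L\le J$, then Proposition \ref{prop:key} applies to
\[
\cF=\cS_j\cup\dots\cup\cS_{j+L-1}\qquad\text{and}\qquad\cS=\cS_{j+L}\cup\dots\cup\cS_J.
\]
It yields $T_{j+L}\le T_j-T_{j+L}$, that is, $T_{j+L}\le T_j/2$. As $T_j$ is non-increasing,
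\[
T_J\le2^{-\lfloor J/L\rfloor}T_0\le A2^{-J/L}\ell(Q_0)^{n-p}.
\]
Finally, by Lemma \ref{lma:rough} in each cube of $\cS_J$ and by \eqref{eq:weight},
\[
N_r(Q_0)=\sum_{Q\in\cS_J}N_r(Q)\le Ar^{p-n}\sum_{Q\in\cS_J}\ell(Q)^{n-p}\le Ar^{p-n}T_J .
\]
The claim follows from the last two estimates and \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first cover $\T_\Omega$ by countably many sets $G\cap Q_0$, where $G$ is as in \eqref{eq:split} and $Q_0$ is admissible.

Let $x\in\T_\Omega$ and fix a small $r$. By nestedness, $x$ lies in the closures of both $\Omega^1_r$ and $\Omega^2_r$. Choose a ball $B_0$ with rational centre and rational radius at most $\rho$ such that $x\in B_0\subset B(x,r)$. Choose also $t>0$ with $\overline B(x,2t)\subset B_0$. Any component of $\Omega\cap B_0$ can serve as $U_1$ in \eqref{eq:split}. By Proposition \ref{prop:md}, the components that meet $B(x,t)$ have measure at least $\delta t^n$, so there are finitely many of them. Hence one of them, $O$, satisfies $O\subset\Omega_r^1$ and $x\in\overline O$. Take $U_1=O$ and $U_2=(\Omega\cap B_0)\setminus O$. Since $U_2\supset\Omega^2_r\cap B_0$, we have $x\in G\cap Q_0$ for some admissible $Q_0$. There are only countably many triples $(B_0,O,Q_0)$, as required.

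\medskip
(1) Let $p=1$ and let $r\le\ell(Q_0)$ be dyadic. Consider disjoint balls $\overline B(x_j,t_j)$ with $x_j\in G\cap Q_0$ and $t_j\le r$, $j\ge1$. Let $Q_j\ni x_j$ be the dyadic cube with $t_j/(4\sqrt n)<\ell(Q_j)\le t_j/(2\sqrt n)$. Then $Q_j\subsetneq Q_0$ and $3Q_j\subset\overline B(x_j,t_j)$. By \eqref{eq:weight} and \eqref{eq:onecube},
\[
\sum_jt_j^{n-1}\le A\sum_jw(Q_j)\le A\int_{\{\dist(\cdot,\,G\cap Q_0)\le r\}}|\nabla Eu_{Q_0}|.
\]
By Lemma \ref{lma:rough}, the set of integration has measure at most $(3r)^nN_r(Q_0)\le Ar\ell(Q_0)^{n-1}$. So the integral tends to zero with $r$, and $\mathcal P^{n-1}(G\cap Q_0)=0$.

\medskip
(2) Let $p>1$. By Proposition \ref{prop:cover}, the set $G\cap Q_0$ is empty if $n-p-\varepsilon<0$, and otherwise has upper Minkowski dimension at most $n-p-\varepsilon$. Since $L\le C\|E\|/(p-1)$, we have $\varepsilon\ge c(n)(p-1)/\|E\|$.
\end{proof}

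\section{Examples}\label{sec:examples}

\subsection{Sharpness in the norm and in the exponent}

Fix $1<p<n$ and $0\le s<n-p$, and write
\[
\gamma=n-1-s,\qquad\kappa=n-p-s,\qquad H=\frac\gamma\kappa=1+\frac{p-1}\kappa.
\]
Points of $\R^n$ are written as $(x,t)\in\R^{n-1}\times\R$, and $B'(x,r)$ is a ball in $\R^{n-1}$.

If $s=0$, let $K=\{0\}\subset\R^{n-1}$. If $s>0$, let $\lambda=2^{-(n-1)/s}<1/2$ and $K=K_\lambda^{n-1}$. Here $K_\lambda\subset[0,1]$ is the usual self-similar Cantor set whose $k$th generation consists of $2^k$ intervals of length $\lambda^k$. In both cases $\dim_{\mathcal H}(K)=\dim_{\mathcal P}(K)=s$. Put $d(x)=\dist(x,K)$.

We need the following estimate with a constant independent of $s$:
\begin{equation}\label{eq:nbhd}
|\{x\in B'(y,R):d(x)<r\}|\le CR^{n-1}(r/R)^\gamma,\qquad y\in\R^{n-1},\ 0<r\le R.
\end{equation}
It is obvious for $s=0$. For $s>0$, let $k(r)$ be the least integer $k\ge0$ with $\lambda^k\le r$. An interval of length $4R$ meets at most $10$ intervals of generation $k(R)$, because their parents, if there are any, are longer than $R$. Also $2^{k(r)-k(R)}\le2(R/r)^{s/(n-1)}$. So $K\cap B'(y,2R)$ is covered by at most $20^{n-1}(R/r)^s$ cubes of side length $r$, which gives \eqref{eq:nbhd}.

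The norm of our operator will be governed by the constant in a Hardy inequality. Inequalities of this kind are well known, see \cite{L}. What we need is the size of the constant.

\begin{lemma}\label{lma:hardy}
Every $f\in L^{1,p}(\R^n)\cap L^{p^*}(\R^n)$ satisfies
\[
\int_{\{0<t<d(x)\}}\frac{|f(x,t)|^p}{d(x)^p}\dd x\dd t\le CH^p\int_{\R^n}|\nabla f|^p.
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take $f\in C^\infty_c(\R^n)$. For $0<t<d(x)$,
\[
|f(x,t)|^p\le C|f(x,0)|^p+Cd(x)^{p-1}\int_0^\infty|\nabla f(x,t')|^p\dd t'.
\]
So it is enough to show that
\begin{equation}\label{eq:trace}
\int_{\R^{n-1}}d(x)^{1-p}|f(x,0)|^p\dd x\le CH^p\int_{\R^n}|\nabla f|^p.
\end{equation}

Integrating along the rays $t\mapsto(x+t\xi,t)$ and averaging over $\xi\in B'(0,1)$, we get
\[
|f(x,0)|\le C\int_0^\infty t^{1-n}\int_{B'(x,t)}|\nabla f(y,t)|\dd y\dd t.
\]
Let $\beta=p-1+\kappa/2=\gamma-\kappa/2$. For $x\notin K$,
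\[
\Big(\int_0^\infty(d(x)+t)^{-\frac\beta{p-1}}\dd t\Big)^{p-1}
=\Big(\frac{2(p-1)}\kappa\Big)^{p-1}d(x)^{p-1-\beta}.
\]
H\"older's inequality with the weight $(d(x)+t)^\beta$ therefore gives
\begin{equation}\label{eq:pointwise}
d(x)^{1-p}|f(x,0)|^p\le CH^{p-1}\int_0^\infty\Big(1+\frac t{d(x)}\Big)^\beta t^{1-n}\int_{B'(x,t)}|\nabla f(y,t)|^p\dd y\dd t.
\end{equation}
On the other hand, by \eqref{eq:nbhd} and Cavalieri's principle,
\[
t^{1-n}\int_{B'(y,t)}\Big(1+\frac t{d(x)}\Big)^\beta\dd x
\le C\Big(1+\beta\int_1^\infty\tau^{\beta-1-\gamma}\dd\tau\Big)=\frac{C\gamma}{\gamma-\beta}=2CH.
\]
Integrating \eqref{eq:pointwise} in $x$ and using Fubini's theorem, we obtain \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{The domain.} As in \cite[Section 4]{GRT}, we remove the region between the graphs of plus and minus a distance function. Let $I=(-2,2)^{n-1}$, $e(x)=\dist(x,\R^{n-1}\setminus I)$ and $h=\min\{d,e\}$. Define
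\[
Y=\{(x,t):x\in\overline I,\ |t|\le h(x)\}\subset[-2,2]^n,\qquad\Omega=(-4,4)^n\setminus Y.
\]
Every point of $\Omega$ is joined by a vertical segment in $\Omega$ to the connected shell $\Sigma=(-4,4)^n\setminus[-3,3]^n$. So $\Omega$ is a domain.

If $x\in K$ and $r<1$, then $\Omega\cap B((x,0),r)$ misses $\{t=0\}$ and contains the segments $\{x\}\times(0,r)$ and $\{x\}\times(-r,0)$. The components containing these segments show that $(x,0)$ is two-sided. Near all other boundary points $\Omega$ is a Lipschitz domain. For the points of $\partial I\times\{0\}$, this is because $Y$ coincides there with the convex body $\{\max_j|x_j|+|t|\le2\}$. Hence $\T_\Omega=K\times\{0\}$.

\medskip
\emph{The operator.} Let $u\in L^{1,p}(\Omega)$. We first extend $u$ to the outside of $(-4,4)^n$: subtract the mean over $\Sigma$, reflect in the faces of the cube, cut off near the cube, and add the mean back. By the Poincar\'e inequality on the fixed Lipschitz domain $\Sigma$, this linear operation has norm at most $C$ for all $1\le p\le n$. So we may assume that $u\in L^{1,p}(\R^n\setminus Y)$.

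For $t>0$ put
\[
f_\pm(x,t)=\tfrac12\big(u(x,h(x)+t)\pm u(x,-h(x)-t)\big),
\]
and extend both functions evenly in $t$. As $h$ is $1$-Lipschitz, the functions $f_\pm$ and $F_\pm(x,t)=f_\pm(x,|t|-h(x))$ belong to $L^{1,p}(\R^n)$, and
\begin{equation}\label{eq:reflect}
\|\nabla f_\pm\|_{L^p(\R^n)}+\|\nabla F_\pm\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}.
\end{equation}
Define
\[
Eu=F_++\eta F_-,\qquad\text{where }\eta(x,t)=\frac t{\max\{|t|,h(x)\}}.
\]
Then $E$ is linear, $Eu\in L^p_{\rm loc}(\R^n)$, and $Eu=u$ almost everywhere outside $Y$.

The function $\eta$ is locally Lipschitz where $t\neq0$ or $h(x)>0$, and $|\nabla\eta|\le2\chi_Y/h$ almost everywhere. Thus $Eu\in W^{1,p}_{\rm loc}(\R^n\setminus Z)$, where $Z=(K\cup\partial I)\times\{0\}$, and
\begin{equation}\label{eq:gradE}
\int_{\R^n\setminus Z}|\nabla Eu|^p\le C\int_\Omega|\nabla u|^p+C\int_{\{0<t<h(x)\}}\frac{|f_-|^p}{h^p}.
\end{equation}
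The compact set $Z$ has zero $\mathcal H^{n-1}$-measure, so almost every line parallel to a coordinate axis misses it. Hence $Eu\in L^{1,p}(\R^n)$ as soon as the right-hand side of \eqref{eq:gradE} is finite.

\medskip
\emph{The norm.} Since $h=\min\{d,e\}$, the last integral in \eqref{eq:gradE} is at most
\begin{equation}\label{eq:two}
\int_{\{0<t<e(x)\}}\frac{|f_-|^p}{e^p}+\int_{\{0<t<d(x)\}}\frac{|f_-|^p}{d^p}.
\end{equation}
For $x\notin\overline I$ and $t>0$, the function $f_-$ is the odd part of $u$, and $u$ is a Sobolev function across $\{t=0\}$ there. So $f_-$ has zero trace on $(\R^{n-1}\setminus\overline I)\times\{0\}$.

Fix a face $\{\pm x_j=2\}$ of $I$, and use the polar coordinates $(\pm x_j-2,t)=(\varrho\cos\varphi,\varrho\sin\varphi)$ with the other variables frozen. On almost every half-circle $0\le\varphi\le\pi$, the function $f_-$ is absolutely continuous and vanishes at $\varphi=0$. Integrating along these half-circles gives
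\begin{equation}\label{eq:angular}
\int_{\{t>0\}}\frac{|f_-|^p}{\varrho^p}\le\pi^p\int_{\{t>0\}}|\nabla f_-|^p.
\end{equation}
If $0<t<e(x)$, then $\varrho\le\sqrt2\,e(x)$ for a face nearest to $x$. Summing over the faces, we see that the first term of \eqref{eq:two} is at most $C\int|\nabla f_-|^p$.

By the Sobolev inequality, $f_--b\in L^{p^*}(\R^n)$ for some $b\in\R$. If $b\ne0$, then $|f_-|\ge|b|/2$ outside a set of finite measure. This contradicts \eqref{eq:angular}, because $\varrho\le2+|(x,t)|$ and $p<n$. So $b=0$, and Lemma \ref{lma:hardy} bounds the second term of \eqref{eq:two} by $CH^p\int|\nabla f_-|^p$. From \eqref{eq:reflect} and \eqref{eq:gradE} we conclude that $\|E\|\le CH$.
\end{proof}

\subsection{No estimate for the Minkowski dimension}

The proof of Theorem \ref{thm:main} bounds the upper Minkowski dimension of countably many pieces of $\T_\Omega$. The decomposition into pieces cannot be avoided.

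\begin{example}
Let $1<p<n$ and let $Y$ be the set above for $s=0$. For each $k\ge1$, divide the cube $(2^{-k},2^{1-k})^n$ into $2^{nk^2}$ equal subcubes. Map $(-4,4)^n$ onto each subcube by a dilation and a translation. Let $\Omega$ be the domain obtained by removing from $\R^n$ the origin and all the resulting copies of $Y$.

Given $u\in L^{1,p}(\Omega)$, fill in each copy of $Y$ by the rescaled operator of Theorem \ref{thm:example}, applied within its subcube. The norm of that operator is scale invariant, the subcubes are disjoint, and a point is removable for $L^{1,p}$. So $\Omega$ is an $L^{1,p}$-extension domain.

The centre of every subcube is two-sided. Hence, for every $k$, the bounded set $\T_\Omega$ contains $2^{nk^2}$ points at mutual distances at least $2^{-k-k^2}$. Its upper Minkowski dimension is therefore $n$.
\end{example}

\end{document}
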